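# A secondary pair-of-pants operation, sharper sub-additive contact invariants, and non-spectrality of the order selectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cant proved that the contact spectral invariants defined by symplectic cohomology are sub-additive, and obtained a pseudo-norm bounding the Shelukhin–Hofer oscillation from below. We construct sub-additive invariants that dominate his and give lower bounds for the same quantities. They come from a quadratic operation $HF(g)\to HF(g^2)$ counting double covers with a moving branch point. The improvement is strict for every Liouville manifold of dimension at least four with non-zero mod 2 symplectic cohomology. On the boundary of every such manifold, it disproves the Allais–Arlove conjecture that the order selectors on the universal cover of the contactomorphism group are spectral.

## 1. Introduction

Let $W^{2n}$ be a connected, semipositive, convex-at-infinity symplectic manifold with ideal boundary $Y$. Coefficients are in the Novikov field $\Lambda$ over $\mathbb Z/2$, with variable $T$.

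Let $\mathcal G$ be the universal cover of $\mathrm{Cont}_0(Y)$. Write $g\le g'$ if a non-negative path leads from $g$ to $g'$. This relation is bi-invariant. Fix a contact form $\alpha$, with Reeb flow $R_s\in\mathcal G$. A *discriminant point* is a fixed point with conformal factor $1$, and $\mathrm{Spec}(\varphi)$ is the set of $s$ for which $\varphi^{-1}R_s$ has one.

Each $g\in\mathcal G$ has a Floer cohomology with a map $\mathfrak c:HF(g)\to SH=SH(W)$. Put
$$c(\zeta;\varphi)=\inf\{s:\zeta\in\mathfrak c(HF(\varphi^{-1}R_s))\},\qquad c_+(\varphi)=\inf\{s:\varphi\le R_s\},$$
and $c_-(\varphi)=-c_+(\varphi^{-1})$. A class is *eternal* if it lies in the image of every $\mathfrak c$.

### Previous results

Cant [C, Theorems 3, 4, 5, 13] proved that
$$c(\zeta\zeta';\varphi\varphi')\le c(\zeta;\varphi)+c(\zeta';\varphi').$$
When the unit is not eternal, he showed that $c(1;\varphi)\in\mathrm{Spec}(\varphi)$ and $c(1;\varphi)\le c_+(\varphi)$. In that case
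$$\gamma(\varphi)=c(1;\varphi)+c(1;\varphi^{-1}),\qquad \nu(\varphi)=\max\{c(1;\varphi),c(1;\varphi^{-1})\}$$
are pseudo-norms bounding the Shelukhin–Hofer oscillation and norm [Sh] from below. Djordjević–Uljarević–Zhang [DUZ] developed such invariants independently, and proved a triangle inequality with an error term.

Call $c':\mathcal G\to\mathbb R$ a *spectral selector* if it is monotone and satisfies
$$c'(\mathrm{id})=0,\qquad c'(R_s\varphi)=s+c'(\varphi),\qquad c'(\varphi)\in\mathrm{Spec}(\varphi).$$
Cant's $c(1;\cdot)$ is one when the unit is not eternal. Others have since been constructed by Arlove [Ar] for strongly orderable manifolds and by Cant–Kilgore–Zhang [CKZ] for certain quotients.

The order selectors $c_\pm$ were studied by Nakamura [N] and Allais–Arlove [AA]. Allais and Arlove proved that their Legendrian analogues are spectral, and conjectured that $c_\pm$ are spectral whenever $Y$ is orderable [AA, §1.4]. The conjecture is recorded as open in [C, §1.4.8], and I know of no later resolution.

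### New results

**Theorem A.** *For every $W$ as above there are invariants $c^\sharp(\zeta;\varphi)\in[-\infty,\infty]$, for $\zeta\in SH$ and $\varphi\in\mathcal G$, with the following properties.*

1. *$c(\zeta;\varphi)\le c^\sharp(\zeta;\varphi)$, and $c^\sharp(1;\varphi)\le c_+(\varphi)$.*
2. *$c^\sharp(\zeta;\cdot)$ is monotone, and $c^\sharp(\zeta;R_s\varphi)=s+c^\sharp(\zeta;\varphi)$.*
3. *$c^\sharp(\zeta\zeta';\varphi\varphi')\le c^\sharp(\zeta;\varphi)+c^\sharp(\zeta';\varphi')$ whenever neither term on the right is $+\infty$.*

*If the unit is not eternal, then $c^\sharp(1;\cdot)$ is finite. Using it in place of $c(1;\cdot)$ gives pseudo-norms $\gamma^\sharp,\nu^\sharp$ with*
$$\gamma(\varphi)\le\gamma^\sharp(\varphi)\le 2\inf_s\mathrm{dist}_\alpha(R_s,\varphi),\qquad \nu(\varphi)\le\nu^\sharp(\varphi)\le\mathrm{dist}_\alpha(\mathrm{id},\varphi),$$
*where $\mathrm{dist}_\alpha$ is the Shelukhin–Hofer distance on $\mathcal G$.*

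For a Liouville manifold, the unit is non-eternal exactly when $SH\ne0$ (see [DUZ, §2.1]).

**Theorem B.** *Let $W$ be a Liouville manifold with $n\ge2$ and $SH\neq0$. There is a smooth path $g_\tau\in\mathcal G$, $\tau\in[0,1]$, such that no $g_\tau$ has a fixed point, $g_0$ is generated by a positive Hamiltonian, and $\varphi=g_1^{-1}$ satisfies*
$$c'(\varphi)<0\le c^\sharp(1;\varphi)$$
*for every contact form and every spectral selector $c'$. In particular $\gamma(\varphi)<\gamma^\sharp(\varphi)$, and $\nu(R_s\varphi)<\nu^\sharp(R_s\varphi)$ for large $s$.*

So at this element the new lower bound for $c_+$ exceeds every possible spectral selector.

**Theorem C.** *Under the same hypotheses there is $\varphi_*\in\mathcal G$ without fixed points such that $c_+(\varphi_*)=0$ for every contact form. Hence, although $Y$ is orderable, neither $c_+$ nor $c_-$ is spectral on $\mathcal G$ for any contact form.*

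Theorems B and C apply to the cosphere bundle of every closed connected manifold of dimension at least two, for example to the standard $T^3$ and $\mathbb{RP}^3$. I do not prove strictness for non-exact fillings, and I do not treat the variant of the conjecture on $\mathrm{Cont}_0(Y)$ itself.

**Origin of the ideas.** Viewing the pair of pants as a double cover of the cylinder follows Seidel [Se]. Letting the branch point move was suggested by the orbifold Floer theory of Mak–Smith [MS] and Polterovich–Shelukhin [PS], although no orbifold theory is used here. The resulting operation is analogous to Steenrod's cup-1 square.

## 2. The Floer theory we use

Our convention is $\iota_{X_H}\omega=-dH$. Hamiltonians are periodic in time and contact at infinity. The *slope* of $H$ is the element of $\mathcal G$ given by its flow at infinity over one period. A slope is *admissible* if it has no discriminant point.

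Consider a punctured sphere with cylindrical ends: inputs at $s=+\infty$ and one output at $s=-\infty$. A *datum* on it is a Hamiltonian connection $\mathfrak a$ such that:

- on each end it equals $H_t\,dt$, with $H$ of admissible slope;
- its curvature is non-positive outside a compact subset of $W$.

After generic perturbation, counting rigid solutions of $(du-X_{\mathfrak a})^{0,1}=0$ with weights $T^{\omega(u)}$ defines a multilinear operation on Floer cohomology.

We use the following established facts.

**(F0)** Solutions satisfy an energy bound in terms of their area. Solutions of bounded energy stay in a compact subset of $W$. These bounds are uniform in compact families of data, and under stretching of necks that carry Hamiltonians of admissible slope.

Generic perturbations of the connection, compactly supported in $W$, give transversality, also in families. For a fixed generic $J$ they exclude sphere bubbling from moduli spaces of dimension at most one. The usual compactness and gluing theorems therefore apply. See [C, §§2.2, 3.2–3.4, 4.4] and [AAC, BC]. If $W$ is Liouville, $J$ may also depend on the domain over a compact subset of $W$.

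**(F1)** Suppose $g,g'$ are admissible, and either $g\le g'$ or they are conjugate. Then any Hamiltonians with these slopes are joined by a datum on the cylinder whose operation commutes with $\mathfrak c$ [C, §§2.2, 3.3]. If $H\le H'$ near infinity, one may use linear interpolation.

**(F2)** If $g,g',gg'$ are admissible, a datum on the pair of pants gives an operation $HF(g)\otimes HF(g')\to HF(gg')$ lifting the product of $SH$ [C, §3.4].

**(F3)** If $g\ge\mathrm{id}$ is admissible, a datum on the plane gives a class in $HF(g)$ mapping to $1$ [C, §3.5].

**(F4)** Let $W$ be Liouville. Suppose that $H$ is, at infinity, a positive autonomous Hamiltonian with no closed orbit of period at most $1$. Then $\mathrm{PSS}:H^*(W;\Lambda)\to HF(H)$ is an isomorphism, and $\mathfrak c\circ\mathrm{PSS}$ is a unital ring homomorphism [V, R].

Call $g$ *good* if $g^2$ is admissible. Then $g$ is admissible too.

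**Lemma 1.** *If $g_s$ is a positive path, then $g_s$ is good for almost every $s$.*

*Proof.* Lift the positive path $g_s^2$ to maps $k_s$ of the symplectization. They preserve the Liouville form $\lambda$, and $\lambda(\partial_sk_s)>0$.

In a chart near a fixed point put $F(s,p)=k_s(p)-p$. If $(\sigma,v)\in\ker dF$ at a zero of $F$, then $\sigma\,\partial_sk_s+dk_s(v)=v$. Applying $\lambda$ gives $\sigma=0$.

The zeros at which $dF$ has rank $j$ are covered by countably many submanifolds, each cut out transversely by $j$ components of $F$. At such a zero the tangent space of the submanifold is $\ker dF$. So the zero is a critical point of $s$ on that submanifold, and Sard's theorem applies. ∎

## 3. The operation $B$ and Theorem A

Identify $Z=\mathbb R\times\mathbb R/\mathbb Z$ with $\mathbb C^*$ by $e^{-2\pi(s+it)}$, and write $\Pi_b(z)=z^2+b$. For $\theta\in\mathbb R/\mathbb Z$ let
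$$Z_\theta=\Pi_b^{-1}(\mathbb C^*),\qquad b=e^{-2\pi i\theta}.$$
This pair of pants is a double cover of $Z$ branched over $(0,\theta)$. Its two inputs are exchanged when $\theta$ goes once around the circle. We identify its output with $(-\infty,0)\times\mathbb R/2\mathbb Z$ by
$$e^{-\pi(s+it)}=\sqrt{z^2+b},$$
using the root asymptotic to $z$. This identification is single-valued in $\theta$.

Let $H$ be a regular Hamiltonian with good slope $g$. Regard $H$ as 2-periodic, and let $\widehat H$ be a regular, compactly supported perturbation of it. Thus $HF(\widehat H)=HF(g^2)$.

Pull $H_t\,dt$ back to $Z_\theta$. Perturb this family generically, with compact support in $W$, so that the inputs carry $H$ and the output carries $\widehat H$. For a cycle $x=\sum_o x(o)\,o\in CF(H)$ define
$$B(x)=\sum_{(\theta,u)}x(o_1)\,x(o_2)\,T^{\omega(u)}\,o_0 .$$
The sum is over rigid pairs $(\theta,u)$, where $u$ has inputs $o_1,o_2$ and output $o_0$. No ordering of the inputs is needed.

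**Lemma 2.** *$B$ induces a map $HF(H)\to HF(\widehat H)$.*

*Proof.* Cut the circle at a generic value of $\theta$ and order the inputs over the resulting interval. The endpoint gives a chain map $m$, and the interval gives a map $k$, with
$$dk+kd=m+m\circ\mathrm{swap},\qquad B(x)=k(x\otimes x).$$
Hence $B(x)$ is a cycle.

If $x'=x+dy$, put $e=y\otimes x'+x\otimes y$. Then $de=x'\otimes x'+x\otimes x$ and $e+\mathrm{swap}(e)=d(y\otimes y)$. Therefore
$$B(x')+B(x)=d\big(k(e)+m(y\otimes y)\big).\qquad∎$$

**Proposition 3 (Leibniz rule).** *Let $\mathrm{Op}$ be the operation of a datum on $\Sigma=\mathbb C\setminus\{p_1,\dots,p_k\}$, where $k\ge0$. Suppose the output is at $\infty$ and all ends have good slopes. Then, in cohomology,*
$$B\big(\mathrm{Op}(x_1,\dots,x_k)\big)=\sum_{i=1}^k\mathrm{Op}_i\big(B(x_i);\,(x_j,x_j)_{j\ne i}\big),$$
*where $\mathrm{Op}_i$ is the multilinear operation of the datum pulled back by $\Pi_{p_i}$. In particular, if all $B(x_i)$ vanish, then so does the left side.*

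*Proof.* For $b\in\Sigma$, pull the datum back to $\Sigma_b=\Pi_b^{-1}(\Sigma)$. This surface has two inputs over each $p_i$, and one output, parametrized as above. Since $\Pi_b$ is holomorphic, the curvature remains non-positive at infinity. The curvature term in the energy bound at most doubles, uniformly in $b$.

The parameter space $\Sigma$ has $k+1$ ends. On each of them, $b$ has cylindrical coordinates $(s_b,\theta)$, and $|s_b|$ is a gluing length.

- Near $b=\infty$, the surface $\Sigma_b$ with its datum is obtained by gluing two copies of $\Sigma$ to the inputs of $Z_\theta$.
- Near $b=p_i$, it is obtained by gluing the output of $Z_\theta$ to the input $z=0$ of $\Pi_{p_i}^{-1}(\Sigma)$.

All necks carry admissible slopes because the original slopes are good, so (F0) applies. Near these ends, choose perturbations by gluing those that define $\mathrm{Op}$, $\mathrm{Op}_i$ and the operations $B$. Extend them generically over $\Sigma$. They need not be invariant under the deck transformation.

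Consider the one-dimensional moduli spaces of pairs $(b,u)$. Weight each component by $T^{\omega(u)}$ times the product of the coefficients of its $2k$ input orbits in cycles representing the $x_i$. Their ends contribute as follows.

- Breaking at an input contributes zero, because $dx_i=0$.
- Breaking at the output contributes a coboundary.
- The ends with $b\to\infty$ contribute the left side of the formula.
- The ends with $b\to p_i$ contribute the $i$-th term on the right.

The total is zero in characteristic two. ∎

For good $g$ define
$$\mathcal P(g)=\{\mathfrak c(x):x\in HF(g),\ B(x)=0\}\subset SH .$$
Apply Proposition 3 to (F1), (F2) and (F3), with $k=1,2,0$ respectively. Whenever the elements involved are good, we obtain:

- **(P1)** If $g\le g'$, or if $g,g'$ are conjugate, then $\mathcal P(g)\subset\mathcal P(g')$.
- **(P2)** $\mathcal P(g)\cdot\mathcal P(g')\subset\mathcal P(gg')$.
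- **(P3)** If $g\ge\mathrm{id}$, then $1\in\mathcal P(g)$.

The choices defining $B$ at the different ends in Proposition 3 are independent of one another. So (P1) with $g=g'$ shows that $\mathcal P(g)$ does not depend on any choices. Define
$$c^\sharp(\zeta;\varphi)=\inf\{s:\ \varphi^{-1}R_s\text{ is good and }\zeta\in\mathcal P(\varphi^{-1}R_s)\}.$$

**Proof of Theorem A.** By Lemma 1 and (P1), $\zeta\in\mathcal P(\varphi^{-1}R_s)$ for almost every $s>c^\sharp(\zeta;\varphi)$.

The inequality $c\le c^\sharp$ and the shift formula follow from the definition. Monotonicity follows from (P1). If $s>c_+(\varphi)$ then $\varphi^{-1}R_s\ge\mathrm{id}$, so (P3) gives $c^\sharp(1;\varphi)\le c_+(\varphi)$.

For sub-additivity take $s>c^\sharp(\zeta;\varphi)$ and $s'>c^\sharp(\zeta';\varphi')$, and put
$$g=\varphi^{-1}R_s,\qquad g'=R_{s'}\varphi'^{-1}.$$
As in [C], $g'$ is conjugate to $\varphi'^{-1}R_{s'}$, and $gg'$ is conjugate to $(\varphi\varphi')^{-1}R_{s+s'}$. For almost every $(s,s')$, the elements $g,g',gg'$ are all good. Then (P1) and (P2) give $\zeta\zeta'\in\mathcal P((\varphi\varphi')^{-1}R_{s+s'})$. This proves (3).

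If the unit is not eternal, (1) shows that $c^\sharp(1;\cdot)$ is finite and vanishes at $\mathrm{id}$. By (3), $\gamma^\sharp$ and $\nu^\sharp$ are pseudo-norms. The stated upper bounds hold for the corresponding expressions in $c_+$ ([AA, §4]; see [C, §1.4.8]), so they follow from (1). ∎

## 4. A linear model

From now on $n\ge2$. Let $M=T^*S^1\times\mathbb C^{n-1}$, with coordinates $(q,P,v)$, where $q\in\mathbb R/\mathbb Z$. Give it the form $dP\wedge dq+\omega_{\rm std}$ and the complex structure $J_0$ with holomorphic coordinates $(P+iq,v)$. For $\tau\in[0,1]$ put
$$\iota(q,P,v)=(-q,-P,v),\qquad G^\tau=-\tfrac{\tau}{2}P^2+\tfrac12|v|^2 .$$

We consider orbits of $G^\tau$, and Floer's equation on $Z$, with the twisted periodicity $u(s,t+1)=\iota u(s,t)$. The only twisted 1-periodic orbits are the nondegenerate constants
$$N=(0,0,0),\qquad S=(\tfrac12,0,0).$$
For $\tau=1$, the 2-periodic orbits winding once in $q$ are the translates $\Gamma+q_0$ of
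$$\Gamma(t)=(t/2,\,-1/2,\,0).$$
They form a Morse–Bott circle. At such an orbit we use the usual Fredholm setting with a small exponential weight.

**Lemma 4.** *Pull the twisted Floer equation of $(G^1,J_0)$ back to $Z_\theta$. There is exactly one pair $(\theta,u)$ such that $u$ is a solution with inputs in $\{N,S\}$ and output $\Gamma$. This pair is regular and rigid. One of its inputs is $N$ and the other is $S$.*

*Proof.* **Homotopy classes.** A twisted map on $Z_\theta$ is a map to $M$ from
$$\{(z,z'):z'^2=z^2+b,\ z'\ne0\},\qquad z'=e^{-\pi(s+it)},$$
satisfying $u(z,-z')=\iota u(z,z')$. Its output is read at the end $z'\sim z$.

Filling in the two points $z'=0$ gives a cylinder with coordinate $z+z'$. The involution fixes these two points and exchanges the ends. If the output winds once, then $q\circ u$ is an odd map from this cylinder to $\mathbb R/\mathbb Z$, of prescribed degree $\pm1$. Such maps exist: take $\pm\arg(z+z')/2\pi$ plus a suitable constant.

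The two fixed points lie on an invariant core circle, whose two halves are exchanged by the involution. Hence the values of $q$ at these points differ by $1/2$. So the inputs are $N$ and $S$, in one of two orders, and $q\mapsto q+1/2$ exchanges the orders. For two maps with the same order, the $q$-components differ by a unique odd real-valued function.

**A unique solution for each order.** Fix $\theta$ and the order, and allow any translate of $\Gamma$ as output. The field $X_{G^1}$ is linear and independent of $q$. After subtracting a reference map which equals the orbits on the ends, the equation becomes an inhomogeneous linear equation $D\xi=e$.

Here $\xi$ is a section of a flat $\mathbb C^n$-bundle. It decays at the inputs, and converges exponentially to a multiple of $\partial_q$ at the output. We claim that $D$ is an isomorphism.

An element of $\ker D$ solves Floer's equation for the quadratic Hamiltonian $G^1$ with a flat connection. Its asymptotes have action zero, so by Stokes' theorem its energy is zero. It is therefore parallel. Since it decays at the inputs, it vanishes.

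The index of $D$ equals its index on sections allowed to grow like $e^{\delta|s|}$ at the output, for small $\delta>0$. Removing this weight replaces the Hamiltonian at the output by $G^1-\delta|\xi|^2/2$. At all three ends, deform the Hamiltonian linearly to
$$-\tfrac\delta2(P^2+q^2)+\tfrac12|v|^2 .$$
The asymptotic operators stay nondegenerate. Indeed, the frequency in the $(P,q)$-plane stays in $[0,\pi)$ at the antiperiodic inputs and in $(0,\pi)$ at the 2-periodic output, while the frequency in $v$ stays close to $1$.

Untwist the first coordinate by multiplying by $e^{i\pi t}$. We obtain $n$ trivial line bundles. In each, the flow rotates by an angle $\vartheta\in\{\pi-\delta,1\}$ at the inputs and by $2\vartheta$ at the output. All these angles lie in $(0,2\pi)$, so all Conley–Zehnder indices are $1$. Each line contributes $\chi(Z_\theta)+1+1-1=0$ to the index. This proves the claim.

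**Moving the branch point.** On $Z_0$ there are thus exactly two solutions, with outputs $\Gamma+q_0$ and $\Gamma+q_0+\frac12$ for some $q_0$. The map $(z,z')\mapsto e^{-\pi i\theta}(z,z')$ identifies the equation on $Z_0$ with the one on $Z_\theta$, and translates $t$ by $\theta$. So the outputs of the two solutions on $Z_\theta$ are
$$\Gamma+q_0-\tfrac\theta2,\qquad \Gamma+q_0+\tfrac12-\tfrac\theta2 .$$
As $\theta$ runs over $[0,1)$, these sweep out the circle of orbits exactly once, with non-zero derivative. Together with the invertibility of $D$, this proves the lemma. ∎

## 5. The contact isotopies

Choose a strict Darboux chart in $Y$,
$$\{|w_0|^2+|w|^2<d^2,\ |y|<d\}\subset\mathbb C\times\mathbb C^{n-2}\times\mathbb R,\qquad\alpha=dy+\lambda_0,$$
where $\lambda_0$ is the radial primitive of $\omega_{\rm std}$. Let $\psi_t$ rotate $w_0$ by the angle $\pi t$. This is the strict contact flow of $\pi|w_0|^2/2$.

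### A slow positive Hamiltonian

Let $\beta_0(y)\ge0$ vanish for $|y|\le d/4$ and equal $1$ for $|y|\ge d/2$. Put
$$\mu=\tfrac\pi2|w_0|^2+\tfrac12|w|^2+\beta_0(y).$$
For small $\delta>0$, the set $\{\mu\le2\delta\}$ is compact in the chart and lies in $\{|y|<d/2\}$.

Let $\chi$ be smooth, concave and non-decreasing, equal to the identity on $[0,\delta]$, and constant on $[2\delta,\infty)$. Extend $h=\chi(\mu)$ by a constant to $Y$. Then $0\le h\le2\delta$.

**Lemma 5.** *If $\delta$ is small and $0<\varepsilon\le\delta$, the flow of $h+\varepsilon$ has no closed orbit of period at most $1$.*

*Proof.* In the chart, concavity gives
$$\dot y=\varepsilon+\chi(\mu)-\chi'(\mu)(\mu-\beta_0(y))\ge\varepsilon .$$
Outside $\{\mu\le2\delta\}$, the flow is the Reeb flow with speed at most $3\delta$.

A closed orbit meeting $\{\mu\le2\delta\}$ must therefore leave the chart through $y=d$. This takes time at least $d/(6\delta)>1$. A closed orbit of period at most $1$ missing this set would be a Reeb orbit of period at most $3\delta$, and there is none for small $\delta$. ∎

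Fix such a $\delta$. On the $\psi_t$-invariant open set $O=\{\mu<\delta,\ |y|<d/4\}$ we have $h=\frac\pi2|w_0|^2+\frac12|w|^2$.

### An isotropic circle reversed by $\psi_1$

Consider a small figure eight
$$e(q)=\delta'(\sin2\pi q+i\sin4\pi q),\qquad q\in\mathbb R/\mathbb Z.$$
It is an odd immersion, whose only double point is $e(0)=e(1/2)$.

For small $|p|$, the map $e(q)+ipe'(q)$ is an immersion, odd under $(q,p)\mapsto(-q,-p)$. It pulls the area form back to $A\,dp\wedge dq$, with $A$ even and nowhere zero. Replacing $p$ by $\int_0^pA$, we obtain an odd immersion $j$ with $j^*\omega_{\rm std}=dp\wedge dq$.

The closed form $p\,dq-j^*\lambda_0$ is invariant under an involution which acts by $-1$ on $H^1$. So it equals $dF$, where $F$ is even and $F(0,0)=0$. Moreover $F(1/2,0)\ne0$, since up to sign it is the area of a lobe. Consequently
$$(q,p,w,y')\longmapsto\big(j(q,p),\,w,\,y'+F(q,p)\big)$$
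embeds $V=\{p^2+|w|^2+y'^2<4d_1^2\}$ into $O$ when $\delta'$ and $d_1$ are small. In these coordinates,
$$\alpha=dy'+p\,dq+\lambda_0(w),\qquad\psi_1(q,p,w,y')=(-q,-p,w,y').$$

Let $f=p^2\beta_1(p^2+|w|^2+y'^2)$, where $\beta_1\ge0$ equals $1$ near $0$ and is supported in $[0,d_1^2]$. For $a>0$ and $0<\varepsilon<\min(\delta,d_1)$ put
$$h^\tau_t=h+\varepsilon-\tau a\,f\circ\psi_t^{-1},\qquad\tau\in[0,1].$$
This is 1-periodic in $t$, because $f\circ\psi_1=f$. Let $g_\tau\in\mathcal G$ be its time-one flow.

**Lemma 6.** *No $g_\tau$ has a fixed point.*

*Proof.* A trajectory that never meets the support of $f\circ\psi_t^{-1}$ is a trajectory of $h+\varepsilon$, so Lemma 5 applies.

Write any other trajectory as $\psi_t(o(t))$. Then $o$ follows the contact flow of $\varepsilon+|w|^2/2-\tau af$. Outside $\operatorname{supp}f$, this flow rotates $w$ and translates $y'$ at speed $\varepsilon<d_1$. Hence $o$ stays in $V$ for $t\in[0,1]$.

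The flow has the same description on $\{p=0\}$, where $f$ and $df$ vanish. In particular it preserves the sign of $p$. Since $\psi_1$ reverses that sign, a fixed point must have $p=0$. But then $y'$ increases by $\varepsilon$, a contradiction. ∎

## 6. The operation $B$ does not vanish

In this section $(W,\lambda)$ is Liouville and $SH\ne0$.

**Proposition 7.** *For suitable $a$ and $\varepsilon$, the element $g_1$ is good and $1\notin\mathcal P(g_1)$.*

We construct three functionals satisfying $\ell_\Gamma(Bx)=\ell_N(x)\ell_S(x)$. We then show that the right side is non-zero for every lift $x$ of the unit.

By exactness, we can absorb the weights $T^{\omega(u)}$ into the generators and count curves without weights. The action of an orbit is $\mathcal A(o)=\int H\,dt-\int o^*\lambda$. A continuation cylinder has energy
$$\mathcal A(\text{output})-\mathcal A(\text{input})+\int\partial_sH_{s,t}(u)\,ds\,dt. \tag{1}$$
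The same formula holds on a branched cover, with a sum over the inputs.

### 6.1 Placing the model in $W$

The complement of the skeleton is $(0,\infty)\times Y$, with $\lambda=r\alpha$. Over the chart, $\psi_t$ lifts to a flow preserving $r$ and $\lambda$. Over $V$, use the symplectic coordinates
$$q,\qquad P=rp,\qquad v=\Big(\frac{r-a}{\sqrt a}+i\sqrt a\,y',\ \sqrt r\,w\Big).$$
In these coordinates $\psi_1=\iota$.

Put $\varrho=(P^2+|v|^2)^{1/2}$ and $U_L=\{\varrho<L\}\subset M$. Let $\eta=1/100$. We make four choices, in the following order.

1. Take $L$ large enough for Lemma 8 below, and so that $U_{L-1}$ contains the solution of Lemma 4. This depends only on $n$.
2. Take $a>4$ so large that the coordinates above embed $U_{L+1}$ into the region where $a/2<r<2a$ and $\beta_1=1$.
3. Take $\varepsilon$ as in §5, with $2a\varepsilon<\eta$ and $g_1$ good. This is possible by Lemma 1, because $\partial_\varepsilon h^1_t>0$ makes $\varepsilon\mapsto g_1$ a positive path.
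4. Put $H^\tau=\kappa\,\sigma(r/\kappa)\,h^\tau$, where $\sigma\ge0$ vanishes on $[0,1]$ and is the identity on $[2,\infty)$. Take $\kappa<1$ so small that the 1-periodic orbits of $H^0$, and the 1- and 2-periodic orbits of $H^1$, have $|\mathcal A|<\eta$.

The last choice is possible because these orbits lie in a compact set, and conjugation by the Liouville flow shows that their actions are proportional to $\kappa$. Note that $H^1\le H^\tau$ and $H^0\ge0$.

In the frame rotating with $\psi_t$, the Hamiltonian $H^\tau$ on $U_{L+1}$ becomes
$$E^\tau=\varepsilon r+\tfrac12r|w|^2-\tau aP^2/r\ \le\ G^\tau+\eta .$$
Let $\beta_2(\varrho)\in[0,1]$ equal $1$ on $U_L$ and have compact support in $U_{L+1}$. Define the 1-periodic Hamiltonians
$$K^\tau_t=H^\tau_t+\big(\beta_2\cdot(G^\tau-E^\tau)\big)\circ\psi_t^{-1}.$$
They have admissible slopes $g_\tau$, and
$$K^\tau\ge H^\tau-\eta\ge H^1-\eta,\qquad K^0\ge0,\qquad K^0(N)=K^0(S)=0. \tag{2}$$

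Choose a 1-periodic almost complex structure $J^K_t$ equal to $(\psi_t)_*J_0$ on $\psi_t(U_L)$, and equal to $J$ near infinity. On $\psi_t(U_L)$, the substitution $u\mapsto\psi_t^{-1}u$ turns Floer's equation for $(K^\tau,J^K)$ into the twisted equation of §4.

We keep the names $N,S,\Gamma$ for the corresponding orbits in $W$. Since $\psi_t$ preserves $\lambda$ and has a homogeneous Hamiltonian, actions can be computed in the rotating frame:
$$\mathcal A(N)=\mathcal A(S)=0,\qquad\mathcal A(\Gamma)=2\left(-\tfrac18+\tfrac14\right)=\tfrac14 .$$

### 6.2 Confinement

**Lemma 8.** *The following holds for all $L$ above a constant depending only on $n$. Let $u$ solve the pulled-back equation of $(K^\tau,J^K)$, with energy at most $1$, on the part over $s\le0$ of one of these surfaces:*

- *the cylinder $Z$, with output $N$ or $S$;*
- *the connected unbranched double cover of $Z$, or $\Pi_b^{-1}(\mathbb C^*)$ for any $b\in\mathbb C^*$, with $\tau=1$ and output $\Gamma$.*

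*Then $u$ takes values in $\psi_t(U_{L-1})$ over $s\le-1$.*

*Proof.* Define the continuous function $\varrho_u$ to be $\varrho(\psi_t^{-1}u)$ where $u\in\psi_t(U_L)$, and $L$ elsewhere. All constants below depend only on $n$.

**Step 1: local oscillation.** Up to translation there are only three surfaces. Cover each by conformal unit discs such that the concentric discs of radius $1/2$ still cover, $s$ varies by at most $1$ on each disc, and the discs are translates of finitely many.

On such a disc $\Delta$ over $s\le0$, choose a branch of $t$ with values in a fixed bounded interval. Put $\tilde u=(\phi^t_{K^\tau})^{-1}u$. The graph of $\tilde u$ in $\Delta\times W$ is holomorphic for the product structure with fibre part $(\phi^t_{K^\tau})^*J^K_t$. Its area is at most $\pi+1$.

On $U_L$ we have $\phi^t_{K^\tau}=\psi_t\phi^t_{G^\tau}$, and $\phi^t_{G^\tau}$ is linear and preserves $\varrho$. So on $\Delta\times U_L$ the almost complex structure is invariant under translations of $M$ and belongs to a fixed compact family.

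The monotonicity lemma now gives a uniform positive lower bound for the area of the graph in any ball of radius $1/4$ centred at a point of the graph over $\frac12\Delta$ with $\varrho\le L-1$. Two such balls are disjoint if the values of $\varrho$ at their centres differ by at least $1$. Hence the oscillation of $\varrho_u$ on $\frac12\Delta$ is at most a constant $C_1$.

**Step 2: circles.** Suppose that $\varrho_u<L$ over $s\le s_0$. Every cylinder of length one in this region that avoids the branch point contains a circle $\{s=\mathrm{const}\}$ on which, in the rotating frame,
$$\int|\partial_tu-X_{G^\tau}|^2\,dt\le1 .$$
On this circle $|v|$ is uniformly bounded, because $\partial_t-i$ is invertible on functions of period $1$ or $2$. The oscillation of $P$ is at most $\sqrt2$.

If the circle has length $1$, then $P$ is antiperiodic, so $|P|\le\sqrt2$. If it has length $2$, then it is homotopic in $U_L$ to $\Gamma$ through the output end. So $|1+\int P\,dt|=|\int(\dot q+P)\,dt|\le\sqrt2$. In both cases $\varrho_u\le C_2$ on the circle.

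**Step 3: induction.** Consider a point over $s=s_1\le-1$. Below it, over $[s_1-4,s_1-1]$, there is a cylinder of length one avoiding the branch point. The point and this cylinder are covered by a connected union of at most $C_3$ of the smaller discs, all meeting $\{s\le-1\}$.

So if $\varrho_u<L$ over $s\le s_1-1$, then $\varrho_u\le C_2+C_1C_3$ over $s\le s_1$. The hypothesis holds for $s_1$ sufficiently negative. For $L\ge C_2+C_1C_3+2$, induction proves the lemma. ∎

### 6.3 Three functionals

Choose small regular perturbations $H$ of $H^1$ and $H'$ of $H^0$. Define $B:CF(H)\to CF(\widehat H)$ using small perturbations too. All generators still have $|\mathcal A|<\eta$.

On $Z$ take the datum which equals $(K^1,J^K)$ for $s\le0$, equals $(H,J)$ for $s\ge1$, and interpolates the Hamiltonians linearly in between. Define
$$\ell_N,\ \ell_S:CF(H)\to\Lambda$$
by counting rigid solutions with output $N$ and $S$ respectively. Define
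$$\ell_\Gamma:CF(\widehat H)\to\Lambda$$
in the same way on the unbranched double cover, with output the specific orbit $\Gamma$.

Here and below we perturb only over $s>0$, and only slightly. This suffices for transversality, since every domain meets that region. By (1) and (2), all curves considered below have energy at most $\frac14+10\eta<1$. So Lemma 8 applies to all of them, and the orbits of $K^\tau$ outside the model play no role.

*No Floer cylinder breaks off at the output.* Such a cylinder would lie in the model. Its ends would either both be in $\{N,S\}$ or both be translates of $\Gamma$. In either case it would have energy zero.

Also, the model equation is affine with constant coefficients on the output end. Fourier expansion shows that convergence to $\Gamma$ is uniformly exponential, so limits of curves with output $\Gamma$ again have output $\Gamma$. Consequently $\ell_N,\ell_S,\ell_\Gamma$ are well defined and vanish on coboundaries.

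**Lemma 9.** *For every cycle $x\in CF(H)$ we have $\ell_\Gamma(B(x))=\ell_N(x)\,\ell_S(x)$.*

*Proof.* Run the proof of Proposition 3 for the continuation cylinder above, with both inputs weighted by $x$ and with output $\Gamma$. Breaking at the inputs cancels, and there is none at the output.

The ends where the branch point tends to $s=+\infty$ contribute $\ell_\Gamma(B(x))$.

Suppose instead that the branch point tends to $s=-\infty$. By Lemma 8, the limiting pair of pants lies in the model. Its output is $\Gamma$ and its inputs are in $\{N,S\}$. So it is the unique pair of Lemma 4, which is regular and rigid.

No non-constant cylinders occur in the two necks, since these also lie in the model. By additivity of the index, the rest of the limit consists of two rigid continuation cylinders, with outputs $N$ and $S$. Conversely, each such configuration glues to exactly one end, by ordinary gluing at the nondegenerate orbits $N$ and $S$. These ends contribute $\ell_N(x)\ell_S(x)$. ∎

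**Lemma 10.** *If $\mathfrak c[x]=1$, then $\ell_N(x)=\ell_S(x)\ne0$.*

*Proof.* Let $x'\in CF(H')$ be the continuation of $x$. By Lemma 5 and (F4), $[x']=\mathrm{PSS}(A)$ for some $A\in H^*(W;\Lambda)$. Write $A=A_0\cdot1+A_+$, where $A_+$ has only components of positive degree.

The image of $A$ in $SH$ is $1$. If $A_0$ were zero, $A$ would be nilpotent, and (F4) would give $1=0$ in $SH$. Hence $A_0\neq0$. We show that $\ell_N(x)=A_0$. The argument for $S$ is identical.

Deform the output Hamiltonian through $K^\tau$, from $\tau=1$ to $\tau=0$. The slopes stay admissible by Lemma 6, the orbit $N$ stays nondegenerate, and there is no breaking at the output. So the count on the cycle $x$ does not change.

Next deform the continuation from $H$ to $K^0$, by convex interpolation, to one that passes through $H'$, and stretch at $H'$. This gives $\ell_N(x)=\ell'_N(x')$, where $\ell_N'$ counts continuation cylinders from $H'$ to $K^0$ with output $N$.

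Finally glue in the PSS planes and deform by convex interpolation once more. We find that $\ell'_N(\mathrm{PSS}(A))$ counts planes for the Hamiltonian $\beta(s)K^0$, with output $N$, whose point $s=+\infty$ lies on a locally finite cycle dual to $A$. Here $\beta$ is non-increasing, equals $1$ for $s\le0$, and vanishes for $s\geq1$.

By (1) and (2), such a plane has energy $\int\beta'K^0(u)\le0$. So the only solution is the constant plane at $N$.

This solution is regular. The linearized flow of $K^0$ at $N$ rotates the $(-1)$-eigenplane of $d\psi_1$ by $\pi t$ and rotates $v$ by $t$. Its Conley–Zehnder index is therefore $n$, and the plane has index zero. The Hessian of $K^0$ at $N$ is non-negative, so the same energy argument shows that the linearized operator is injective.

Thus the class $1$ contributes $1$. The class $A_+$ contributes $0$, because its dual cycle can be chosen to miss $N$. ∎

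**Proof of Proposition 7.** If $\mathfrak c[x]=1$, Lemmas 9 and 10 give $\ell_\Gamma(B(x))\ne0$. Since $\ell_\Gamma$ vanishes on coboundaries, $B[x]\ne0$. Hence $1\notin\mathcal P(g_1)$. ∎

## 7. Proofs of Theorems B and C

Take $g_\tau$ from Proposition 7. It has no fixed points by Lemma 6, and $g_0$ is generated by $h+\varepsilon>0$. The set $\mathcal P(g_1)$ does not involve a contact form, so we may now let $\alpha$ be arbitrary.

Any real-valued monotone function $F$ on $\mathcal G$ with $F(R_s\varphi)=s+F(\varphi)$ is continuous along smooth paths. Indeed, if $C$ bounds the contact Hamiltonian of a path $\varphi_\tau$, then
$$R_{-C|\tau-\tau'|}\,\varphi_\tau\le\varphi_{\tau'}\le R_{C|\tau-\tau'|}\,\varphi_\tau .$$

**Proof of Theorem B.** Suppose that $s\le0$, that $g_1R_s$ is good, and that $1\in\mathcal P(g_1R_s)$. Since $g_1R_s\le g_1$, property (P1) gives $1\in\mathcal P(g_1)$, contradicting Proposition 7. Hence $c^\sharp(1;g_1^{-1})\ge0$.

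Let $c'$ be a spectral selector. Since $g_0^{-1}\le R_{-s}$ for some $s>0$, we have $c'(g_0^{-1})<0$. The continuous function $\tau\mapsto c'(g_\tau^{-1})$ never vanishes, because $0\notin\mathrm{Spec}(g_\tau^{-1})$. Hence $c'(g_1^{-1})<0$.

Take $c'=c(1;\cdot)$ and $\varphi=g_1^{-1}$. Since $c(1;\varphi^{-1})\le c^\sharp(1;\varphi^{-1})$, we get $\gamma(\varphi)<\gamma^\sharp(\varphi)$. For large $s$,
$$\nu(R_s\varphi)=s+c(1;\varphi)<s+c^\sharp(1;\varphi)\le\nu^\sharp(R_s\varphi).\qquad∎$$

**Proof of Theorem C.** The manifold $Y$ is orderable and $c_+$ is finite by [C, Theorem 13]. The continuous function $\tau\mapsto c_+(g_\tau^{-1})$ is negative at $\tau=0$. By Theorems A and B it is non-negative at $\tau=1$. So it vanishes at some $\tau_*$. Put $\varphi_*=g_{\tau_*}^{-1}$.

The equality $c_+(\varphi_*)=0$ says that $\varphi_*\le R_s$ for every $s>0$ and for no $s<0$. This condition does not depend on the contact form, because the ratio of two contact forms is bounded above and below by positive constants.

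Since $\varphi_*$ has no fixed point, for every contact form we have
$$c_+(\varphi_*)=0\notin\mathrm{Spec}(\varphi_*),\qquad c_-(\varphi_*^{-1})=0\notin\mathrm{Spec}(\varphi_*^{-1}).\qquad∎$$
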